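\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\emp}{\mathrm{emp}_N}
\newcommand{\TF}{\rho_{\mathrm{TF}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Concentration and the speed of large deviations for the electrons of a heavy atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

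\begin{abstract}
We study the random positions of the electrons in an exact ground state of a neutral atom with $N$ electrons. We prove that their empirical measure lies within $\mathcal{O}(N^{-1/3})$ of the Thomas--Fermi density with overwhelming probability, and that this rate is optimal. For $\epsilon$ between this scale and a constant, a deviation of size $\epsilon$ has probability between $\exp(-CN^{4/3}\epsilon^2)$ and $\exp(-cN^{4/3}\epsilon^2)$. We also show that a macroscopic region away from the nucleus is empty with probability $\exp(-N^{4/3+o(1)})$. The proofs combine a coercivity inequality for the Coulomb energy with virial identities for exponentially tilted ground states.
\end{abstract}

\section{Introduction}

\subsection{Introduction to heavy atoms}

A neutral atom consists of $N$ electrons, which repel each other and are attracted by a nucleus of charge $N$. Most of them are at distance of order $N^{-1/3}$ from the nucleus. We take this as the unit of length, and $N^{4/3}$ as the unit of energy. Writing $X=(x_1,\dots,x_N)$ with $x_i\in\R^3$, the Hamiltonian becomes
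\begin{equation}
H=-h^2\Delta+V,\qquad h=N^{-1/3},\qquad
V(X)=-\sum_{i=1}^N\frac1{|x_i|}+\frac1N\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
It acts on the antisymmetric space $\bigwedge^N L^2(\R^3;\mathbf{C}^2)$, with domain $H^2$. The bottom $E\le 0$ of its spectrum is an eigenvalue, by Zhislin's theorem (see \cite{LSbook}). Throughout, $\psi$ is any normalized eigenfunction with eigenvalue $E$.

By a \emph{state} we mean a normalized antisymmetric $\phi\in H^1$. The function $|\phi|^2$, summed over spins, is the density of a probability measure $\PP_\phi$ on $\R^{3N}$. We denote its expectation by $\EE_\phi$, and the probability density of $x_1$ by $\rho_\phi$. We abbreviate $\PP=\PP_\psi$ and $\EE=\EE_\psi$. The empirical measure is
\begin{equation}
\emp=\frac1N\sum_{i=1}^N\delta_{x_i}.
\end{equation}

The Coulomb energy of a signed measure $\nu$ is
\begin{equation}
D(\nu)=\frac12\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|}.
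\end{equation}
The Thomas--Fermi density $\TF$ is the minimizer, among probability densities, of
\begin{equation}
\frac35(3\pi^2)^{2/3}\int\rho^{5/3}-\int\frac{\rho(x)}{|x|}\,dx+D(\rho).
\end{equation}
It is continuous and strictly positive on $\R^3\setminus\{0\}$, see \cite{LiebSimon}. The goal of this paper is to determine how close $\emp$ is to $\TF$, and how unlikely it is to be far from it.

\section{Statement of main results}

We first specify how distances are measured.

\begin{definition}
For a finite signed measure $\nu$ on $\R^3$, let
\begin{equation}\label{norm}
\|\nu\|_*=\sup\left\{\int f\,d\nu\ :\ f\in C_c^\infty(\R^3),\ \|\nabla f\|_{L^\infty}\le1,\ \|\nabla f\|_{L^2}\le1\right\}.
\end{equation}
\end{definition}

The test functions in \eqref{norm} are uniformly bounded, since they are $1$-Lipschitz and bounded in $L^6$. Hence $\|\cdot\|_*$ is at most a constant times the bounded Lipschitz norm. The two norms are equivalent when the test functions are restricted to a fixed ball, and $\|\cdot\|_*$ metrizes weak convergence of probability measures.

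Our main result is the following.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that, for every $N$, every ground state, and every $\epsilon\ge CN^{-1/3}$,
\begin{equation}\label{upper}
\PP\big(\|\emp-\TF\|_*\ge\epsilon\big)\le\exp\big(-cN^{4/3}\epsilon^2\big).
\end{equation}
Both exponents are optimal. Every configuration satisfies $\|\emp-\TF\|_*\ge cN^{-1/3}$, and for $CN^{-1/3}\le\epsilon\le c$,
\begin{equation}\label{lower}
\PP\big(\|\emp-\TF\|_*\ge\epsilon\big)\ge\exp\big(-CN^{4/3}\epsilon^2\big).
\end{equation}
\end{theorem}

The same two-sided bound holds for individual linear statistics.

\begin{theorem}\label{linear}
Let $f\in C_c^\infty(\R^3)$ be real and not identically zero, with $\nabla f(0)=0$. There are $c,C>0$, depending only on $f$, such that for $CN^{-1/3}\le\epsilon\le c$,
\begin{equation}
\exp\big(-CN^{4/3}\epsilon^2\big)\le\PP\left(\int f\,d(\emp-\TF)\ge\epsilon\right)\le\exp\big(-cN^{4/3}\epsilon^2\big).
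\end{equation}
\end{theorem}

Lastly, we estimate the probability of a hole.

\begin{theorem}\label{hole}
Let $K\subset\R^3\setminus\{0\}$ be compact, with nonempty interior. There are $c,C>0$, depending only on $K$, such that for $N\ge C$,
\begin{equation}
\exp\big(-CN^{4/3}\log N\big)\le\PP\big(\emp(K)=0\big)\le\exp\big(-cN^{4/3}\big).
\end{equation}
\end{theorem}

These theorems identify the speed of large deviations, but not a rate function. We expect that the logarithm in Theorem \ref{hole} is unnecessary, but we have not been able to remove it.

\section{Applications and motivation}

Thomas--Fermi theory is usually compared with the mean density $\rho_\psi$. A measurement of all the positions, however, produces a single sample of $\emp$. Theorem \ref{main} shows that one sample already reproduces $\TF$ down to the spacing between electrons, except with probability $\exp(-cN^{2/3})$.

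The theorem also measures the rigidity of the electron cloud. For independent particles, a macroscopic deviation has probability $\exp(-cN)$. For a quantum liquid in its ground state, the usual heuristic is that emptying a region of size $R$ requires a disturbance that lasts an imaginary time of order $R$ (see \cite{AK} for the one-dimensional case). In dimension $d$ this predicts a probability $\exp(-cR^{d+1})$, with $R$ measured in interparticle spacings. For a macroscopic region of an atom, $R^{d+1}$ is of order $N^{4/3}$. Our results prove this exponent for the full Coulomb Hamiltonian.

\section{Comparison with literature and discussion of the method}

Lieb and Simon \cite{LiebSimon} proved that the marginals of $\PP$ converge to products of $\TF$. This gives $\emp\to\TF$ in probability; see \cite{FLS} for general fermionic systems. The work on the energy at the order of the exchange term \cite{Bach,FS,GS,Ivrii} gives quantitative information on the mean density and on pair correlations. In particular, the case $\phi=\psi$ of Proposition \ref{coercivity} below is essentially known. By Chebyshev's inequality it yields the bound $CN^{-2/3}\epsilon^{-2}$ in \eqref{upper}. To the best of our knowledge, neither an exponential upper bound nor a corresponding lower bound was known for the atom.

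More is known for related models.
\begin{itemize}
\item Fermions without interaction form a determinantal process. Their linear statistics are studied in \cite{DL}, and general concentration inequalities for such processes \cite{PP} give the speed $N$. The exponent $d+1$ for their hole probability was obtained in \cite{GLS}.
\item For mean-field bosons, large deviation bounds hold at speed $N$ \cite{KRS}.
\item For classical Coulomb gases, concentration at the scale $N^{-1/d}$ follows by smearing the charges and comparing the Coulomb energy with a dual Lipschitz norm \cite{CHM,PG}. We use this comparison as well.
\end{itemize}

Unlike a classical Gibbs measure, $\PP$ is not given by a formula. It is not determinantal, $\psi$ changes sign, and no useful spectral gap is known. We therefore work with the tilted states $e^{\lambda F/2}\psi$, whose energy is given exactly by Agmon's identity \cite{Agmon}. A coercivity inequality shows that a tilt cannot move the empirical measure far, and this gives the upper bounds. Its proof uses the smearing argument of Lieb \cite{Lieb79}.

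For the lower bounds we show that a tilt must move the empirical measure. We combine a virial identity for weighted eigenfunctions, as in \cite{FH}, with the uncertainty principle and the minimality of $E$. At $\lambda=0$ the resulting inequality is an analogue of the sum rule bound of Mihara and Puff \cite{MP}. For holes we adapt the parabolic frequency function of Poon \cite{Poon}. This gives a form of many-body unique continuation with explicit dependence on $N$; for the qualitative property see \cite{Garrigue}.

From now on, $c$ and $C$ are positive constants that may change between lines. They never depend on $N$ or $\psi$. We often use that $Nh^3=1$ and $N/h=N^{4/3}$.

\section{Preliminaries}

\subsection{On the norm $\|\cdot\|_*$}

By mollification, compactly supported Lipschitz functions may be used in \eqref{norm}. We begin with the optimality of the scale $h$. The test function is of the type used in \cite{PG}.

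\begin{proposition}\label{atomic}
For every $X\in\R^{3N}$ we have $\|\emp-\TF\|_*\ge ch$.
\end{proposition}

\begin{proof}
Fix a closed ball $B$ of radius $1/2$ not containing $0$, and $0\le\chi\in C_c^\infty$ equal to $1$ on $B$. Let $d(x)=\min_i|x-x_i|$ and $f=\chi\min(h,d)$. Then $\|\nabla f\|_{L^\infty}+\|\nabla f\|_{L^2}\le C$ and $\int f\,d\emp=0$. The set $\{d<h/4\}$ has volume at most $|B|/8$, and $\TF\ge c$ on $B$. Hence $\int f\TF\ge ch$.
\end{proof}

If $\nu$ has finite energy and $u=\nu*|x|^{-1}$, then $\int f\,d\nu=\frac1{4\pi}\int\nabla f\cdot\nabla u$ and $\int|\nabla u|^2=8\pi D(\nu)$. Therefore
\begin{equation}\label{dual}
\|\nu\|_*^2\le D(\nu).
\end{equation}

\subsection{On the energy of a state}

For a state $\phi$, set
\begin{equation}
T(\phi)=h^2\|\nabla\phi\|^2,\qquad U(\phi)=\EE_\phi\sum_i\frac1{|x_i|},\qquad W(\phi)=\frac1N\EE_\phi\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
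and define the excess energy
\begin{equation}
\X(\phi)=T(\phi)-U(\phi)+W(\phi)-E\ge0.
\end{equation}
We use three known results.

\begin{itemize}
\item[1.] The Lieb--Thirring inequality (see \cite{LSbook}): every state satisfies
\begin{equation}\label{LT}
T(\phi)\ge cN\int\rho_\phi^{5/3}.
\end{equation}

\item[2.] Lieb's variational principle \cite{Lieb81}. Let $\gamma$ be an operator on $L^2(\R^3;\mathbf{C}^2)$ with $0\le\gamma\le1$, $\Tr\gamma=N$ and finite kinetic energy, and let $N\rho_\gamma$ be its density. Dropping the nonpositive exchange term, the principle gives
\begin{equation}\label{varprinciple}
\mathcal{R}(\gamma):=\Tr\big[(-h^2\Delta-|x|^{-1})\gamma\big]+ND(\rho_\gamma)\ge E.
\end{equation}
The one-particle density matrix $\gamma_\phi$ of a state is such an operator, with density $N\rho_\phi$.

\item[3.] Ivrii's estimate for the mean density \cite[Chapter 25]{Ivrii}. In atomic units it bounds the Coulomb energy of the difference between the ground state density and the Thomas--Fermi density by $CN^{5/3}$. In our units it reads
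\begin{equation}\label{Ivrii}
D(\rho_\psi-\TF)\le Ch^2.
\end{equation}
We only use it to replace $\rho_\psi$ by $\TF$.
\end{itemize}

\begin{lemma}\label{apriori}
Every state satisfies
\begin{equation}
U(\phi)\le C\sqrt{NT(\phi)},\qquad T(\phi)+U(\phi)+W(\phi)\le C\big(N+\X(\phi)\big).
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, $\int\rho_\phi/|x|\le R^{-1}+CR^{1/5}\|\rho_\phi\|_{L^{5/3}}$ for all $R>0$. Optimizing in $R$ and using \eqref{LT} gives the first bound. Since $E\le0$, we get $T-C\sqrt{NT}+W\le\X$, which implies the second.
\end{proof}

\subsection{On tilted ground states}

Let $F:\R^{3N}\to\R$ be bounded, Lipschitz, and symmetric under permutations of the particles. For $\lambda\in\R$, define
\begin{equation}
\Lambda(\lambda)=\log\EE\, e^{\lambda F},\qquad \psi_\lambda=e^{(\lambda F-\Lambda(\lambda))/2}\psi.
\end{equation}
Then $\psi_\lambda$ is a state. We write $\PP_\lambda$, $\EE_\lambda$ and $\Var_\lambda$ for the associated probability, expectation and variance. Note that $\Lambda'=\EE_\lambda F$ and $\Lambda''=\Var_\lambda F$.

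\begin{lemma}\label{agmon}
We have $\X(\psi_\lambda)=\frac14h^2\lambda^2\,\EE_\lambda|\nabla F|^2$.
\end{lemma}

\begin{proof}
Write $\psi_\lambda=u\psi$. Test the equation $(H-E)\psi=0$ against $u^2\psi$, and use
\[
\re\big(\nabla(u^2\bar\psi)\cdot\nabla\psi\big)=|\nabla(u\psi)|^2-|\nabla u|^2|\psi|^2.\qedhere
\]
\end{proof}

\section{Proofs}

The theorems follow from three propositions, which are proved in the appendices. The first says that excess energy controls the empirical measure itself, and not only its mean.

\begin{proposition}\label{coercivity}
For every state $\phi$,
\begin{equation}
\EE_\phi\|\emp-\rho_\psi\|_*^2\le C\left(\frac{\X(\phi)}N+h^2\right).
\end{equation}
\end{proposition}

The second is a lower bound on the variance that remains valid under large tilts.

\begin{proposition}\label{variance}
Let $f\in C_c^\infty(\R^3)$ satisfy $\nabla f(0)=0$ and $\|\nabla^jf\|_{L^\infty}\le1$ for $j=1,2,3$. Let $F(X)=\sum_if(x_i)$. Then, for $0<\lambda\le1/h$,
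\begin{equation}
\Var_\lambda F\ge cNh\left(\int|\nabla f|^2\rho_{\psi_\lambda}\right)^2.
\end{equation}
\end{proposition}

The third bounds the cost of forcing all electrons close to a lattice through the nucleus.

\begin{proposition}\label{frequency}
Fix $L\ge1$, and let
\begin{equation}
\theta_\tau(x)=\sum_{y\in L\mathbf{Z}^3}e^{-|x-y|^2/(4\tau)},\qquad\Theta_\tau(X)=\prod_{i=1}^N\theta_\tau(x_i).
\end{equation}
There is $C$, depending only on $L$, such that for $0<\tau\le h$,
\begin{equation}
\EE\,\Theta_\tau\ge\exp\left(-C\frac Nh\Big(1+\log\frac h\tau\Big)\right).
\end{equation}
\end{proposition}

Combining Proposition \ref{coercivity} with \eqref{dual}, \eqref{Ivrii} and Lemma \ref{agmon}, we obtain a universal constant $C_0$ such that, whenever $|\nabla F|^2\le N$,
\begin{equation}\label{key}
\EE_\lambda\|\emp-\TF\|_*^2\le C_0^2h^2(1+|\lambda|)^2\qquad\text{for all }\lambda\in\R.
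\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Take $F(X)=N\|\emp-\TF\|_*$. This function is bounded and symmetric, and
\[
|F(X)-F(X')|\le\sum_i|x_i-x_i'|\le\sqrt N\,|X-X'|.
\]
By \eqref{key}, $\Lambda'(\lambda)\le C_0Nh(1+\lambda)$ for $\lambda\ge0$. Integrating and using Markov's inequality, we get
\begin{equation}
\PP(F\ge N\epsilon)\le\exp\Big(-\lambda N\epsilon+C_0Nh\big(\lambda+\tfrac12\lambda^2\big)\Big).
\end{equation}
If $\epsilon\ge2C_0h$, the choice $\lambda=\epsilon/(2C_0h)$ bounds the right side by $\exp(-N\epsilon^2/(8C_0h))$. This is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Constants may now depend on $f$. After multiplying $f$ by a positive number, we may assume that it satisfies the hypotheses of Proposition \ref{variance} and that $\|\nabla f\|_{L^2}\le1$. Let
\[
Y=\int f\,d(\emp-\TF).
\]
Then $|Y|\le\|\emp-\TF\|_*$, so the upper bound follows from \eqref{upper}.

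For the lower bound we tilt by $F=NY$. This differs from $\sum_if(x_i)$ by a constant, and $|\nabla F|^2\le N$. The number $a=\int|\nabla f|^2\TF$ is positive. Since $|\nabla f|^2\in C_c^\infty$, \eqref{key} gives
\[
\left|\int|\nabla f|^2\rho_{\psi_\lambda}-a\right|\le Ch(1+\lambda).
\]
So there is $b\in(0,1)$ such that $\int|\nabla f|^2\rho_{\psi_\lambda}\ge a/2$ whenever $1\le b/h$ and $0<\lambda\le b/h$. In this range, Proposition \ref{variance} gives $\Lambda''(\lambda)\ge4c_1Nh$ for some $c_1>0$. As $|\Lambda'(0)|\le C_0Nh$, it follows that
\begin{equation}
\EE_\lambda Y=\Lambda'(\lambda)/N\ge4c_1h\lambda-C_0h.
\end{equation}

Now choose $\lambda=\epsilon/(c_1h)$. For suitable constants in the hypothesis $Ch\le\epsilon\le c$, we have $\max(1,C_0/(2c_1))\le\lambda\le b/h$. With $M=2C_0/c_1$, the last display and \eqref{key} then give
\[
\EE_\lambda Y\ge2\epsilon,\qquad\EE_\lambda Y^2\le M^2\epsilon^2.
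\]
By the Cauchy--Schwarz inequality,
\[
\epsilon\le\EE_\lambda\big[Y\mathbf{1}_{Y\ge\epsilon}\big]\le M\epsilon\,\PP_\lambda(Y\ge\epsilon)^{1/2}.
\]
Chebyshev's inequality gives $\PP_\lambda(Y>2M^2\epsilon)\le1/(4M^2)$. Hence the event $\{\epsilon\le Y\le2M^2\epsilon\}$ has $\PP_\lambda$-probability at least $1/(2M^2)$. Undoing the tilt,
\begin{equation}
\PP(Y\ge\epsilon)\ge\frac1{2M^2}\exp\big(\Lambda(\lambda)-2M^2\lambda N\epsilon\big).
\end{equation}
By convexity, $\Lambda(\lambda)\ge\lambda\Lambda'(0)\ge-C_0Nh\lambda$. Each of $1$, $Nh\lambda$ and $\lambda N\epsilon$ is at most $CN\epsilon^2/h$, and the lower bound follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The deterministic bound is Proposition \ref{atomic}. Inequality \eqref{lower} follows from Theorem \ref{linear}, applied to one fixed $f$ that is admissible in \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hole}]
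Testing against a nonnegative bump function supported in $K$, we see that $\emp(K)=0$ implies $\|\emp-\TF\|_*\ge c$. The upper bound follows from \eqref{upper}.

For the lower bound, choose $L$ so large that $a=\dist(K,L\mathbf{Z}^3)$ is positive. For $\tau\le1$,
\[
\theta_\tau(x)\le e^{-\dist(x,L\mathbf{Z}^3)^2/(8\tau)}\sum_{y\in L\mathbf{Z}^3}e^{-|x-y|^2/8}\le Ce^{-\dist(x,L\mathbf{Z}^3)^2/(8\tau)}.
\]
Therefore
\begin{equation}
\EE\,\Theta_\tau\le C^N\Big(\PP\big(\emp(K)=0\big)+e^{-a^2/(8\tau)}\Big).
\end{equation}
Take $\tau=N^{-2}$. By Proposition \ref{frequency}, the left side is at least $\exp(-CN^{4/3}\log N)$. For large $N$, the term $C^Ne^{-a^2N^2/8}$ is less than half of this, and we conclude.
\end{proof}

\begin{remark}
Lemma \ref{apriori} and Proposition \ref{coercivity} hold, with the same proofs and constants, if the attraction $|x|^{-1}$ is replaced by $\sum_kz_k|x-y_k|^{-1}$ with $z_k\ge0$ and $\sum_kz_k=1$. Hence \eqref{upper}, with $\rho_\psi$ in place of $\TF$, holds for every neutral molecule, uniformly in the number and the positions of the nuclei. This version does not use \eqref{Ivrii}.
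\end{remark}

\section{Appendix 1}

In this appendix we prove Proposition \ref{coercivity}. As in \cite{Lieb79}, each electron is smeared at a radius adapted to the local density. We keep the positive term that is discarded there.

\begin{proof}[Proof of Proposition \ref{coercivity}]
Step 1. Write $\rho=\rho_\phi$, and let $\rho^*$ be its centered Hardy--Littlewood maximal function, which is finite almost everywhere. Let $\sigma_i$ be the uniform probability measure on the sphere with center $x_i$ and radius
\[
r_i=h\big(1+\rho^*(x_i)\big)^{-1/3},
\]
and let $\mu=\frac1N\sum_i\sigma_i$. Since $r_i\le h$,
\begin{equation}\label{smear}
\|\emp-\mu\|_*\le h.
\end{equation}

By Newton's theorem, the potential of $\sigma_i$ is $1/\max(|x-x_i|,r_i)$. So the interaction of $\sigma_i$ and $\sigma_j$ is at most $1/|x_i-x_j|$, and
\[
\frac1{N^2}\sum_{i<j}\frac1{|x_i-x_j|}\ge D(\mu)-\frac1{2N^2}\sum_i\frac1{r_i}.
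\]
Expanding around $\rho$,
\[
D(\mu)=D(\mu-\rho)-D(\rho)+\frac1N\sum_i\int\frac{\rho(y)\,dy}{\max(|y-x_i|,r_i)}.
\]
The kernel $|y|^{-1}\mathbf{1}_{|y|<r}$ is radially decreasing and has integral $2\pi r^2$. Thus the last integral is at least $(\rho*|x|^{-1})(x_i)-2\pi r_i^2\rho^*(x_i)$. Both $1/(Nr_i)$ and $r_i^2\rho^*(x_i)$ are at most $h^2(1+\rho^*(x_i))^{1/3}$. Taking expectations, we obtain
\begin{equation}
\frac{W(\phi)}N\ge\EE_\phi D(\mu-\rho)+D(\rho)-Ch^2\int\rho\,(1+\rho^*)^{1/3}.
\end{equation}
By H\"older's inequality, the maximal inequality in $L^{4/3}$, \eqref{LT} and Lemma \ref{apriori},
\[
\int\rho\,(1+\rho^*)^{1/3}\le1+C\int\rho^{4/3}\le C\left(1+\int\rho^{5/3}\right)\le C\left(1+\frac{\X(\phi)}N\right).
\]
Adding the one-body energy and subtracting $E$, we arrive at
\begin{equation}\label{twoterms}
\big(\mathcal{R}(\gamma_\phi)-E\big)+N\,\EE_\phi D(\mu-\rho_\phi)\le C\big(\X(\phi)+Nh^2\big).
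\end{equation}
Both terms on the left are nonnegative, the first one by \eqref{varprinciple}.

Step 2. The operator $\gamma=\frac12(\gamma_\phi+\gamma_\psi)$ is admissible in \eqref{varprinciple}. By the parallelogram identity for $D$,
\[
\frac N2D(\rho_\phi-\rho_\psi)=\mathcal{R}(\gamma_\phi)+\mathcal{R}(\gamma_\psi)-2\mathcal{R}(\gamma)\le\big(\mathcal{R}(\gamma_\phi)-E\big)+\big(\mathcal{R}(\gamma_\psi)-E\big).
\]
We apply \eqref{twoterms} to $\phi$ and to $\psi$. Since $\X(\psi)=0$, this gives
\begin{equation}\label{means}
D(\rho_\phi-\rho_\psi)\le C\big(\X(\phi)/N+h^2\big).
\end{equation}
Finally, by \eqref{dual} and \eqref{smear},
\[
\|\emp-\rho_\psi\|_*^2\le3h^2+3D(\mu-\rho_\phi)+3D(\rho_\phi-\rho_\psi).
\]
The result follows from \eqref{twoterms} and \eqref{means}.
\end{proof}

\section{Appendix 2}

In this appendix we prove the two propositions used for the lower bounds.

\begin{proof}[Proof of Proposition \ref{variance}]
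Step 1. Write $\phi=\psi_\lambda$, which belongs to $H^2$, and set
\[
G=|\nabla F|^2=\sum_i|\nabla f(x_i)|^2,\qquad A=\nabla F\cdot\nabla+\tfrac12\Delta F.
\]
For a real smooth function $u$ that is bounded together with its gradient, integration by parts gives
\begin{equation}\label{ibp}
2\re\langle A\phi,u\phi\rangle=-\EE_\lambda[\nabla F\cdot\nabla u].
\end{equation}
Taking $u=F-\EE_\lambda F$, we get the uncertainty inequality
\begin{equation}\label{uncertainty}
(\EE_\lambda G)^2\le4\|A\phi\|^2\,\Var_\lambda F.
\end{equation}
Since $\EE_\lambda G=N\int|\nabla f|^2\rho_\phi$, it suffices to prove that $\|A\phi\|^2\le CN/h$.

Conjugating the eigenvalue equation by $e^{\lambda F/2}$, we find
\begin{equation}\label{conjugate}
(H-E)\phi=-h^2\lambda A\phi+\tfrac14h^2\lambda^2G\phi.
\end{equation}

Step 2. For $|t|\le1/2$, the map $\Phi_t(x)=x+t\nabla f(x)$ is a diffeomorphism of $\R^3$ that fixes $0$. Let $J_t=\det(I+t\nabla^2f)$, and define a state $\phi_t$ by
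\[
\phi_t\big(\Phi_t(x_1),\dots,\Phi_t(x_N)\big)=\phi(X)\prod_iJ_t(x_i)^{-1/2}.
\]
Let $g(t)=\X(\phi_t)$. Because $\phi\in H^2$, the curve $\phi_t$ is differentiable in $H^1$ at $t=0$, with derivative $-A\phi$. By \eqref{conjugate} and \eqref{ibp},
\[
g'(0)=-2\re\langle A\phi,(H-E)\phi\rangle=2h^2\lambda\|A\phi\|^2+\tfrac14h^2\lambda^2\,\EE_\lambda[\nabla F\cdot\nabla G].
\]
Since $|\nabla F\cdot\nabla G|\le2N$, this implies
\begin{equation}\label{virial}
\|A\phi\|^2\le\frac{g'(0)}{2h^2\lambda}+\frac{\lambda N}4.
\end{equation}

Step 3. We bound $g'(0)$ using the fact that $g$ is nonnegative. A change of variables gives
\begin{align*}
g(t)+E={}&h^2\sum_i\int\Big|\big(I+t\nabla^2f(x_i)\big)^{-1}\Big(\nabla_i\phi-\tfrac12\phi\,\nabla\log J_t(x_i)\Big)\Big|^2\,dX\\
&+\int V\big(\Phi_t(x_1),\dots,\Phi_t(x_N)\big)\,|\phi|^2\,dX.
\end{align*}
For $|t|\le1/2$, the coefficients $(I+t\nabla^2f)^{-1}$ and $\nabla\log J_t$ are bounded by a universal constant, and so are their first two derivatives in $t$. Since $|\nabla f(x)-\nabla f(y)|\le|x-y|$, we also have
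\[
\left|\partial_t^2\frac1{|\Phi_t(x)-\Phi_t(y)|}\right|\le\frac C{|x-y|}.
\]
The case $y=0$ covers the nuclear attraction, because $\Phi_t(0)=0$.

By Lemma \ref{agmon}, $g(0)\le h^2\lambda^2N/4\le N$. Lemma \ref{apriori} then yields
\[
|g''(t)|\le C\big(T(\phi)+h^2N+U(\phi)+W(\phi)\big)\le CN.
\]
Evaluating at $t=-h\lambda/2\in[-1/2,0)$, Taylor's formula gives
\[
0\le g(t)\le\tfrac14h^2\lambda^2N-\tfrac12h\lambda\,g'(0)+CNh^2\lambda^2.
\]
Hence $g'(0)\le CNh\lambda$. By \eqref{virial} and $\lambda\le1/h$, we get $\|A\phi\|^2\le CN/h$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frequency}]
Constants may depend on $L$, and $0<\tau\le1$ throughout.

Step 1. We collect some properties of $\theta_\tau$. For fixed $x$, let $[\,\cdot\,]$ denote the average over $y\in L\mathbf{Z}^3$ with weights $e^{-|x-y|^2/(4\tau)}/\theta_\tau(x)$. Then
\[
\nabla\log\theta_\tau=-\frac{[x-y]}{2\tau},\qquad\partial_\tau\log\theta_\tau=\frac{[\,|x-y|^2\,]}{4\tau^2},\qquad\nabla^2\log\theta_\tau=-\frac I{2\tau}+\frac{\mathrm{Cov}(y)}{4\tau^2}.
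\]
Some lattice point lies within distance $L$ of $x$. So a point with $|x-y|\ge2L$ has weight at most $e^{-|x-y|^2/8}$, and $[\,|x-y|^2\,]\le C$. We obtain
\begin{equation}\label{harnack}
|\nabla\log\theta_\tau|^2\le\partial_\tau\log\theta_\tau\le\frac C{\tau^2},\qquad\nabla^2\log\theta_\tau\ge-\frac I{2\tau}.
\end{equation}
The last inequality is the flat case of Hamilton's matrix Harnack estimate \cite{Hamilton}.

We also have
\begin{equation}\label{radial}
\tau\,x\cdot\nabla\log\theta_\tau(x)\le C|x|^2.
\end{equation}
For $|x|\ge L/2$ this follows from \eqref{harnack}. For $|x|\le L/2$ the left side is nonpositive. Indeed, $\theta_\tau$ is a product of three one-dimensional theta functions, each of which is even and, by Jacobi's product formula, nonincreasing on $[0,L/2]$.

Step 2. Define the frequency
\[
m(\tau)=\tau\frac d{d\tau}\log\EE\,\Theta_\tau,
\]
and let $\phi_\tau$ be the state proportional to $\Theta_\tau^{1/2}\psi$. Then $m=\tau\,\EE_{\phi_\tau}\partial_\tau\log\Theta_\tau$. By \eqref{harnack} and Lemma \ref{agmon}, applied with $F=\log\Theta_\tau$ and $\lambda=1$,
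\begin{equation}\label{mbounds}
0\le m(\tau)\le\frac{CN}\tau,\qquad\X(\phi_\tau)\le\frac{h^2m(\tau)}{4\tau}.
\end{equation}

Step 3. We claim that
\begin{equation}\label{monotone}
m'(\tau)\ge-Ch^{-2}\,U(\phi_\tau).
\end{equation}
Let $w=\tau^{-3N/2}\Theta_\tau$, which solves $\partial_\tau w=\Delta w$ on $\R^{3N}$. Let $S(\tau)=\int|\psi|^2w$, so that $m=\tau S'/S+3N/2$. Put $Q=(V-E)/h^2$, so that $\Delta\psi=Q\psi$.

The integrations by parts below are justified because $\psi\in H^2$, because $w$ is smooth and periodic, and because $(|Q|^2+|\nabla Q|)|\psi|^2$ is integrable by Hardy's inequality. First,
\begin{equation}\label{Sprime}
S'=-2\re\int\bar\psi\,\nabla w\cdot\nabla\psi=2\int\big(|\nabla\psi|^2+Q|\psi|^2\big)w.
\end{equation}
Next, Rellich's identity reads
\[
\int|\nabla\psi|^2\Delta w=2\int\nabla^2w(\nabla\psi,\nabla\bar\psi)+\int Q\,\nabla w\cdot\nabla|\psi|^2.
\]
Differentiating the last expression in \eqref{Sprime} and using this identity, we get
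\[
S''=4\int\nabla^2w(\nabla\psi,\nabla\bar\psi)-2\int|\psi|^2\,\nabla Q\cdot\nabla w.
\]
By \eqref{harnack}, $\nabla^2w\ge w^{-1}\nabla w\otimes\nabla w-\frac w{2\tau}I$. By \eqref{Sprime} and the Cauchy--Schwarz inequality, $(S')^2\le4S\int w^{-1}|\nabla w\cdot\nabla\psi|^2$. Using \eqref{Sprime} once more to eliminate $\int|\nabla\psi|^2w$, we find
\[
S''\ge\frac{(S')^2}S-\frac{S'}\tau+\frac2\tau\int\big(Q-\tau\nabla Q\cdot\nabla\log w\big)|\psi|^2w.
\]
Equivalently,
\begin{equation}\label{mprime}
m'\ge\frac2{h^2}\,\EE_{\phi_\tau}\big[V-E-\tau\nabla V\cdot\nabla\log\Theta_\tau\big].
\end{equation}

We examine the terms in the bracket. First, $-E\ge0$. A pair of electrons at $x$ and $x'$ contributes $1/N$ times
\[
\frac1{|x-x'|}+\tau\,\frac{(x-x')\cdot\big(\nabla\log\theta_\tau(x)-\nabla\log\theta_\tau(x')\big)}{|x-x'|^3}\ge\frac1{2|x-x'|}\ge0,
\]
by \eqref{harnack}. The attraction of an electron at $x$ contributes
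\[
-\frac1{|x|}-\tau\,\frac{x\cdot\nabla\log\theta_\tau(x)}{|x|^3}\ge-\frac C{|x|},
\]
by \eqref{radial}. This proves \eqref{monotone}.

Step 4. Let $\widetilde m=m+N/h$. For $\tau\le h$, \eqref{mbounds} gives $N+\X(\phi_\tau)\le h^2\widetilde m/\tau$. By Lemma \ref{apriori}, $U(\phi_\tau)\le Ch\sqrt{N\widetilde m/\tau}$. Hence \eqref{monotone} becomes
\[
\frac d{d\tau}\sqrt{\widetilde m}\ge-\frac Ch\sqrt{\frac N\tau}.
\]
We integrate from $\tau$ to $h$. Since $\widetilde m(h)\le CN/h$ by \eqref{mbounds}, this yields
\begin{equation}
m(\tau)\le CN/h\qquad\text{for all }0<\tau\le h.
\end{equation}
Finally, $\theta_h\ge e^{-L^2/(4h)}$ everywhere, so
\[
\log\EE\,\Theta_\tau=\log\EE\,\Theta_h-\int_\tau^h\frac{m(s)}s\,ds\ge-\frac{L^2N}{4h}-C\frac Nh\log\frac h\tau.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. G. Abanov and V. E. Korepin. On the probability of ferromagnetic strings in antiferromagnetic spin chains. \emph{Nuclear Phys. B} 647, 2002.

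\bibitem{Agmon} S. Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.

\bibitem{Bach} V. Bach. Error bound for the Hartree--Fock energy of atoms and molecules. \emph{Comm. Math. Phys.} 147, 1992.

\bibitem{CHM} D. Chafa\"i, A. Hardy and M. Ma\"ida. Concentration for Coulomb gases and Coulomb transport inequalities. \emph{J. Funct. Anal.} 275, 2018.

\bibitem{DL} A. Deleporte and G. Lambert. Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators. arXiv:2109.02121.

\bibitem{FS} C. Fefferman and L. Seco. On the Dirac and Schwinger corrections to the ground-state energy of an atom. \emph{Adv. Math.} 107, 1994.

\bibitem{FLS} S. Fournais, M. Lewin and J. P. Solovej. The semi-classical limit of large fermionic systems. \emph{Calc. Var. Partial Differential Equations} 57, 2018.

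\bibitem{FH} R. Froese and I. Herbst. Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators. \emph{Comm. Math. Phys.} 87, 1982.

\bibitem{Garrigue} L. Garrigue. Unique continuation for many-body Schr\"odinger operators and the Hohenberg--Kohn theorem. \emph{Math. Phys. Anal. Geom.} 21, 2018.

\bibitem{GLS} G. Gouraud, P. Le Doussal and G. Schehr. Hole probability for noninteracting fermions in a $d$-dimensional trap. \emph{Europhys. Lett.} 137, 2022.

\bibitem{GS} G. M. Graf and J. P. Solovej. A correlation estimate with applications to quantum systems with Coulomb interactions. \emph{Rev. Math. Phys.} 6, 1994.

\bibitem{Hamilton} R. S. Hamilton. A matrix Harnack estimate for the heat equation. \emph{Comm. Anal. Geom.} 1, 1993.

\bibitem{Ivrii} V. Ivrii. \emph{Microlocal Analysis, Sharp Spectral Asymptotics and Applications V}. Springer, 2019.

\bibitem{KRS} K. Kirkpatrick, S. Rademacher and B. Schlein. A large deviation principle in many-body quantum dynamics. \emph{Ann. Henri Poincar\'e} 22, 2021.

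\bibitem{Lieb79} E. H. Lieb. A lower bound for Coulomb energies. \emph{Phys. Lett. A} 70, 1979.

\bibitem{Lieb81} E. H. Lieb. Variational principle for many-fermion systems. \emph{Phys. Rev. Lett.} 46, 1981.

\bibitem{LSbook} E. H. Lieb and R. Seiringer. \emph{The Stability of Matter in Quantum Mechanics}. Cambridge University Press, 2010.

\bibitem{LiebSimon} E. H. Lieb and B. Simon. The Thomas--Fermi theory of atoms, molecules and solids. \emph{Adv. Math.} 23, 1977.

\bibitem{MP} N. Mihara and R. D. Puff. Liquid structure factor of ground-state He$^4$. \emph{Phys. Rev.} 174, 1968.

\bibitem{PG} D. Padilla-Garza. Concentration inequality around the thermal equilibrium measure of Coulomb gases. \emph{J. Funct. Anal.} 284, 2023.

\bibitem{PP} R. Pemantle and Y. Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23, 2014.

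\bibitem{Poon} C.-C. Poon. Unique continuation for parabolic equations. \emph{Comm. Partial Differential Equations} 21, 1996.

\end{thebibliography}

\end{document}
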